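\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\title[Interpolation for kinetic Brownian motion]{A short proof of the interpolation theorem for kinetic Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angst, Bailleul and Tardif used rough paths to show that kinetic Brownian motion on a complete Riemannian manifold interpolates between geodesics and Brownian motion. We derive their theorem from one explicit identity, which expresses the Laplacian, up to a uniformly small error, as the kinetic generator applied to a corrected test function. This identity gives both tightness and the limit. No ergodic theorem is used, no bound is put on the geometry, and the limit may explode. We also show by an example that, when the theorem is phrased in terms of paths stopped on leaving a ball, exceptional radii have to be excluded.
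\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations and related works}

Kinetic Brownian motion describes a particle that travels at unit speed while its direction diffuses. In $\R^d$ its position is
\[
x^\sigma_t=x_0+\int_0^t W_{\sigma^2s}\,ds,
\]
where $W$ is a Brownian motion on the unit sphere and $\sigma$ measures the noise. The same recipe makes sense on a Riemannian manifold once directions are compared by parallel transport. The \textbf{interpolation theorem} of Angst, Bailleul and Tardif \cite[Theorem 2.1.2]{ABT} identifies the two extreme regimes on any complete manifold. The path $x^\sigma_t$ approaches a geodesic as $\sigma\to0$, and the accelerated path $x^\sigma_{\sigma^2t}$ approaches a possibly exploding Brownian motion as $\sigma\to\infty$. This note gives a short proof of that theorem. It does not deal with the separate study of Poisson boundaries made in \cite{ABT}.

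\smallskip

We know of two routes to the large noise limit. Li \cite{Li} assumes a positive injectivity radius and a bound on the Hessian of the distance. She solves a Poisson equation on the rotation group, gets tightness from moment estimates for a truncated distance function, and uses an ergodic averaging lemma to reach the limiting martingale problem. The proof in \cite{ABT} needs only completeness. It establishes the Euclidean limit, then the convergence of L\'evy areas, then tightness in a rough path topology, and it passes to the manifold through Cartan's development and Lyons' continuity theorem. Perruchaud \cite{Per} extended this second route to anisotropic velocities by means of mixing estimates.

\smallskip

Here the work is done by one formula. Let $X$ be the geodesic vector field and $\Op_\sigma$ the generator of the process. With $\ep=\sigma^{-2}$ and $c=\frac{2}{d(d-1)}$, every smooth function $f$ on the manifold satisfies
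\begin{equation}\label{EqKey}
\sigma^2\Op_\sigma\Big(f+\frac{2\ep}{d-1}\,Xf+c\,\ep^2X^2f\Big)=c\,\Delta f+c\,\ep\,X^3f .
\end{equation}
The leading term on the right does not depend on the velocity, so nothing is left to average. We apply the formula to compactly supported $f$ only, so its error terms are uniformly small whatever the geometry. These test functions suffice because we take limits in the one-point compactification of the manifold.

\smallskip

The method is classical. Correcting test functions in this way goes back to Kurtz \cite{Kurtz} and to Papanicolaou, Stroock and Varadhan \cite{PSV}. The closest precedent is Pinsky's use of such perturbation arguments for geodesic motion with randomized velocity \cite{Pin76,Pin81}. In \cite{Pin76} he proves that the semigroup of the isotropic transport process converges when the heat semigroup preserves $C_0$. Komorowski and Ryzhik \cite[Section 4]{KR} use two correctors for a velocity diffusion equation in flat space. The first corrector in \eqref{EqKey} is the one used in \cite{Li}, and the underlying algebra of spherical harmonics appears in the spectral work of Ren and Tao \cite{RT} on closed manifolds. For compactification and tightness through test functions see \cite[Chapters 3 and 4]{EK}, and see \cite{GH} for exploding limits. Our contribution is to observe that, with the second corrector written out, these devices give the theorem of \cite{ABT} in its full generality in about two pages.

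\smallskip

One point in the statement needs care. In \cite{ABT} convergence is phrased through the paths stopped on leaving the ball of radius $R$, for every $R>0$. Read literally this is false, in both regimes, because stopping is a discontinuous operation. We prove convergence in the local path topology of \cite[Section 2.4.2]{ABT}, which is what the continuity of the It\^o map provides and which involves no exceptional set. Convergence of the stopped paths follows for every radius at which stopping is almost surely continuous, hence for all radii outside a countable set.

\smallskip

The process is defined in Section \ref{SectionDefn}. Section \ref{SectionInterpolation} states and proves the theorem. Appendix \ref{SectionExample}, on which the proof does not depend, exhibits an exceptional radius. The following \textbf{notations} are in force throughout.

\begin{itemize}
\item $(\mcM,g)$ is a connected complete Riemannian manifold of dimension $d\geq2$, with Laplace--Beltrami operator $\Delta$. Brownian motion run at speed $a$ has generator $\frac a2\Delta$. We set $c=\frac{2}{d(d-1)}$.
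\item Points of the unit tangent bundle $T^1\mcM$ are written $\xi=(x,v)$. The vector field $X$ generates the geodesic flow, and $\Delta_V$ is the Laplacian of the spherical fibres.
\item Points of the orthonormal frame bundle $O\mcM$ are written $z=(x,e_1,\dots,e_d)$, and $z$ projects to $(x,e_1)\in T^1\mcM$. The field $H_1$ is the horizontal lift of $e_1$. For $2\leq i\leq d$, the vertical field $V_i$ rotates the frame at unit speed in the plane of $e_1$ and $e_i$. Functions are identified with their pullbacks under $O\mcM\to T^1\mcM\to\mcM$.
\end{itemize}

\subsection{Definition of the process}\label{SectionDefn}

Fix $z_0\in O\mcM$, lying over $\xi_0=(x_0,v_0)$, and independent real Brownian motions $B^2,\dots,B^d$.

\begin{defi}
For $\sigma\geq0$, \textbf{kinetic Brownian motion} is the solution $z^\sigma$, issued from $z_0$, of
\[
dz_t=H_1(z_t)\,dt+\sigma\sum_{i=2}^dV_i(z_t)\circ dB^i_t .
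\]
Its projection to $T^1\mcM$ is denoted by $\xi^\sigma_t=(x^\sigma_t,v^\sigma_t)$.
\end{defi}

The path $x^\sigma$ has unit speed. Up to time $t$ the process therefore stays above the closed ball of radius $t$ about $x_0$. This is a compact part of $O\mcM$, so there is no explosion.

On functions $F\in C^\infty(T^1\mcM)$ we have $H_1F=XF$. We also have $\sum_iV_i^2F=\Delta_VF$, since the flows of the $V_i$ move $e_1$ along $d-1$ orthogonal great circles. It\^o's formula thus reads
\begin{equation}\label{EqIto}
F(\xi^\sigma_t)=F(\xi_0)+\int_0^t\Op_\sigma F(\xi^\sigma_s)\,ds+\sigma\sum_{i=2}^d\int_0^tV_iF(z^\sigma_s)\,dB^i_s,
\end{equation}
where $\Op_\sigma=X+\frac{\sigma^2}{2}\Delta_V$.

\section{Between geodesics and Brownian paths}\label{SectionInterpolation}

\subsection{Statement of the results}

Let $\hM=\mcM\sqcup\{\partial\}$ be the one-point compactification of $\mcM$, with $\partial$ isolated if $\mcM$ is compact. Functions in $C_c^\infty(\mcM)$ are extended by $0$ at $\partial$, and $\dist(\partial,x)=\infty$ for $x\in\mcM$. Let $\Omega_0$ be the set of continuous paths $\gamma:[0,1]\to\hM$ issued from $x_0$ and absorbed at $\partial$, with the sigma field generated by the coordinates. Writing $B_R$ for the open ball of radius $R$ about $x_0$, put
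\[
\tau_R(\gamma)=1\wedge\inf\{t:\gamma_t\notin B_R\},\qquad T_R\gamma=\gamma_{\,\cdot\,\wedge\tau_R(\gamma)}\in C([0,1],\bar B_R).
\]
As in \cite[Section 2.4.2]{ABT}, we give $\Omega_0$ the topology generated by the tubes
\[
U(\gamma,R,\delta)=\big\{\gamma'\in\Omega_0:\ \dist(\gamma'_t,\gamma_t)<\delta\text{ for all }t\leq\tau_R(\gamma)\big\}.
\]
A path that avoids $\partial$ has $\tau_R=1$ for large $R$. Such paths therefore form an open subset of $\Omega_0$, on which the topology is that of uniform convergence.

\begin{defi}
Probability measures $\PP_\sigma$ \textbf{converge in $\Omega_0$} to $\PP$ if $\int\Phi\,d\PP_\sigma\to\int\Phi\,d\PP$ for every bounded measurable $\Phi:\Omega_0\to\R$ that is continuous at $\PP$-almost every path.
\end{defi}

\begin{theo}[Interpolation]\label{ThmMain}
Let $(\mcM,g)$ be complete, let $z_0\in O\mcM$, and consider either of the following regimes.
\begin{itemize}
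\item \emph{Large noise:} $\sigma\to\infty$, $\PP_\sigma$ is the law of $(x^\sigma_{\sigma^2t})_{0\leq t\leq1}$, and $\PP$ is the law of Brownian motion issued from $x_0$, run at speed $\frac{4}{d(d-1)}$ and sent to $\partial$ when it explodes.
\item \emph{Small noise:} $\sigma\to0$, $\PP_\sigma$ is the law of $(x^\sigma_t)_{0\leq t\leq1}$, and $\PP$ is the Dirac mass at the geodesic with initial condition $(x_0,v_0)$.
\end{itemize}
Then $\PP_\sigma$ converges in $\Omega_0$ to $\PP$. Moreover, $\PP_\sigma\circ T_R^{-1}$ converges weakly to $\PP\circ T_R^{-1}$ on $C([0,1],\bar B_R)$ for every $R>0$ such that $T_R$ is continuous at $\PP$-almost every path. This condition excludes at most countably many radii.
\end{theo}

\begin{coro}\label{CorMain}
If $\mcM$ is also stochastically complete, then $(x^\sigma_{\sigma^2t})_{0\leq t\leq1}$ converges in law in $C([0,1],\mcM)$, as $\sigma\to\infty$, to Brownian motion run at speed $\frac{4}{d(d-1)}$.
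\end{coro}

The proviso on $R$ cannot be dropped.

\begin{prop}\label{PropExample}
There are a closed oriented Riemannian $3$-manifold, a frame $z_0$ and a radius $R$ for which $\PP_\sigma\circ T_R^{-1}$ converges to $\PP\circ T_R^{-1}$ in neither regime.
\end{prop}

Besides basic stochastic calculus and weak convergence, the proof of Theorem \ref{ThmMain} uses only the usual characterization of Brownian motion by its martingale problem \cite[Sections 1.3 and 3.2]{Hsu}.

\begin{quote}
\textbf{(MP)} Let $(w_t)_{t\geq0}$ be a continuous $\hM$-valued process, issued from $x_0$ and absorbed at $\partial$. If $f(w_t)-c\int_0^t\Delta f(w_s)\,ds$ is a martingale for every $f\in C_c^\infty(\mcM)$, then $w$ has the law of Brownian motion run at speed $2c$ and sent to $\partial$ when it explodes.
\end{quote}

\noindent This is often stated with arbitrary smooth $f$ and local martingales up to explosion. Our hypothesis implies that one, since on any ball a smooth function agrees with a compactly supported one.

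We check identity \eqref{EqKey} in Section \ref{SectionIdentity}. Convergence in $\Omega_0$ is proved in Section \ref{SectionLarge} for large noise and in Section \ref{SectionSmall} for small noise. The remaining assertions are deduced in Section \ref{SectionStopping}.

\subsection{From the geodesic vector field to the Laplacian}\label{SectionIdentity}

\begin{lemma}\label{LemKey}
For $f\in C^\infty(\mcM)$ and $\ep=\sigma^{-2}$, the function
\[
f_\ep=f+\frac{2\ep}{d-1}\,Xf+c\,\ep^2X^2f
\]
on $T^1\mcM$ satisfies $\sigma^2\Op_\sigma f_\ep=c\,\Delta f+c\,\ep\,X^3f$.
\end{lemma}

\begin{proof}
Differentiating $f$ along a geodesic gives $Xf=df(v)$ and $X^2f=\nabla df(v,v)$. Complete $v$ to an orthonormal basis $(v,e_2,\dots,e_d)$. Taking second derivatives at $s=0$ along the great circles $v\cos s+e_i\sin s$ and summing over $i$, we find
\begin{align*}
\Delta_VXf&=-(d-1)\,Xf,\\
\Delta_VX^2f&=2\sum_{i=2}^d\big(\nabla df(e_i,e_i)-\nabla df(v,v)\big)=2\Delta f-2d\,X^2f .
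\end{align*}
Since $\sigma^2\Op_\sigma=\ep^{-1}X+\frac12\ep^{-2}\Delta_V$ and $\Delta_Vf=0$,
\[
\sigma^2\Op_\sigma f_\ep=\frac1\ep\Big(Xf+\frac{\Delta_VXf}{d-1}\Big)+\Big(\frac{2X^2f}{d-1}+\frac c2\,\Delta_VX^2f\Big)+c\,\ep\,X^3f .
\]
The first bracket vanishes and the second equals $c\,\Delta f$.
\end{proof}

\subsection{Proof of the interpolation result for large noise}\label{SectionLarge}

Let $\sigma\geq1$. We regard $y^\sigma_t=x^\sigma_{\sigma^2t}$ as a random element of the Polish space $\mathcal W$ of all continuous paths $\omega:\R_+\to\hM$ issued from $x_0$, with the compact-open topology. Paths of $\mathcal W$ are allowed to come back from $\partial$. For $f\in C_c^\infty(\mcM)$ and $t\geq0$, the functional
\[
I^f_t(\omega)=f(\omega_t)-f(x_0)-c\int_0^t\Delta f(\omega_s)\,ds
\]
is bounded and continuous on $\mathcal W$.

Apply \eqref{EqIto} to $f_\ep$ at time $\sigma^2t$. By Lemma \ref{LemKey},
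\begin{equation}\label{EqDecomp}
I^f_t(y^\sigma)=N_t+\eta_t,
\end{equation}
where
\begin{align*}
N_t&=\sigma\sum_{i=2}^d\int_0^{\sigma^2t}V_if_\ep(z^\sigma_s)\,dB^i_s,\\
\eta_t&=(f_\ep-f)(\xi_0)-(f_\ep-f)(\xi^\sigma_{\sigma^2t})+c\,\ep\int_0^tX^3f(\xi^\sigma_{\sigma^2s})\,ds .
\end{align*}
The functions $X^kf$ are smooth with compact support, and $V_if=0$. Hence $f_\ep-f$ and $V_if_\ep$ are uniformly $O(\ep)$. As $\sigma^4\ep^2=1$, we obtain
\begin{equation}\label{EqBounds}
|\eta_t|\leq C\ep\,(1+t),\qquad \langle N\rangle_t-\langle N\rangle_s\leq C\,(t-s)\qquad(0\leq s\leq t),
\end{equation}
with $C$ depending on $f$ but not on $\sigma$. In particular $N$ is a martingale for the time-changed filtration, to which $y^\sigma$ is adapted.

\begin{prop}\label{PropLimit}
Along any sequence $\sigma\to\infty$, the laws of $y^\sigma$ are tight in $\mathcal W$. Under any limit point $\QQ$, the canonical path stopped at its first visit to $\partial$ is Brownian motion run at speed $2c=\frac{4}{d(d-1)}$.
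\end{prop}

\begin{proof}
\emph{Tightness.} By \eqref{EqDecomp}, the real process $f(y^\sigma)-f(x_0)$ is the sum of three continuous processes issued from $0$. The first, $c\int_0^\cdot\Delta f(y^\sigma_s)\,ds$, is Lipschitz uniformly in $\sigma$. The second, $\eta$, tends to $0$ locally uniformly. The third, $N$, satisfies $\EE|N_t-N_s|^4\leq C'(t-s)^2$ by \eqref{EqBounds} and the Burkholder--Davis--Gundy inequality, so Kolmogorov's criterion applies to it. All three are tight in $C(\R_+,\R)$, and hence so is $f(y^\sigma)$.

Now choose a sequence $(f_k)$ in $C_c^\infty(\mcM)$ that separates the points of $\hM$. Since $\hM$ is compact, $\omega\mapsto(f_k\circ\omega)_k$ is a homeomorphism from $\mathcal W$ onto a closed subset of $C(\R_+,\R)^{\mathbb N}$. Tightness in a countable product is checked one coordinate at a time, so $y^\sigma$ is tight.

\emph{Identification.} Let $s\leq t$, and let $\Psi$ be a bounded continuous function on $\mathcal W$ that depends only on the path up to time $s$. By \eqref{EqDecomp} and \eqref{EqBounds},
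\[
\EE\big[\big(I^f_t-I^f_s\big)(y^\sigma)\,\Psi(y^\sigma)\big]=\EE\big[(\eta_t-\eta_s)\,\Psi(y^\sigma)\big]=O(\ep).
\]
Passing to the limit shows that $I^f$ is a $\QQ$-martingale. So is $I^f_{\cdot\wedge\zeta}$, where $\zeta$ is the hitting time of $\partial$. Since $\Delta f(\partial)=0$, we have $I^f_{t\wedge\zeta}(\omega)=I^f_t(\omega_{\cdot\wedge\zeta})$. Thus (MP) applies to $\omega_{\cdot\wedge\zeta}$.
\end{proof}

To return to $\Omega_0$, let $\kappa(\omega)=(\omega_{t\wedge\zeta})_{0\leq t\leq1}$. The measurable map $\kappa:\mathcal W\to\Omega_0$ is continuous, because the preimage of a tube $U(\gamma,R,\delta)$ is the open set
\[
\{\omega\in\mathcal W:\ \dist(\omega_t,\gamma_t)<\delta\text{ for all }t\leq\tau_R(\gamma)\}.
\]
Let $\Phi$ be bounded, measurable and continuous $\PP$-almost everywhere. Every limit point $\QQ$ satisfies $\QQ\circ\kappa^{-1}=\PP$ by Proposition \ref{PropLimit}, so $\Phi\circ\kappa$ is continuous $\QQ$-almost everywhere. Consequently, every sequence $\sigma\to\infty$ has a subsequence along which
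\[
\int\Phi\,d\PP_\sigma=\EE\big[\Phi\circ\kappa(y^\sigma)\big]\longrightarrow\int\Phi\circ\kappa\,d\QQ=\int\Phi\,d\PP .
\]
This proves that $\PP_\sigma$ converges in $\Omega_0$ to $\PP$.

\subsection{Proof of the interpolation result for small noise}\label{SectionSmall}

Take a proper smooth embedding $\iota:T^1\mcM\to\R^n$, and write $X\iota=b\circ\iota$ with $b:\R^n\to\R^n$ smooth. For $t\leq1$, all the $z^\sigma_t$ lie in one compact set. Subtracting \eqref{EqIto} at $\sigma=0$ from \eqref{EqIto} at $\sigma\leq1$ gives
\[
\iota(\xi^\sigma_t)-\iota(\xi^0_t)=\int_0^t\big(b(\iota(\xi^\sigma_s))-b(\iota(\xi^0_s))\big)\,ds+\beta_t,
\]
where $\EE\sup_{t\leq1}|\beta_t|=O(\sigma)$ by Doob's inequality. As $b$ is Lipschitz on bounded sets, Gr\"onwall's lemma yields $\EE\sup_{t\leq1}|\iota(\xi^\sigma_t)-\iota(\xi^0_t)|=O(\sigma)$. So $x^\sigma$ tends to the geodesic $x^0$ uniformly on $[0,1]$, in probability. This implies convergence in $\Omega_0$.

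\subsection{From convergence in $\Omega_0$ to weak convergence}\label{SectionStopping}

If $T_R$ is continuous $\PP$-almost everywhere, we may take $\Phi=G\circ T_R$ for any bounded continuous $G$ on $C([0,1],\bar B_R)$. This is the weak convergence of $\PP_\sigma\circ T_R^{-1}$. The following standard observation (compare \cite[Chapter VI]{JS}) then completes the proof of Theorem \ref{ThmMain}.

\begin{lemma}
Let $\PP$ be any probability measure on $\Omega_0$. For all $R$ outside a countable set, $T_R$ is continuous at $\PP$-almost every path.
\end{lemma}

\begin{proof}
Let $\delta<1\wedge R$ and $\gamma'\in U(\gamma,R+1,\delta)$. By the triangle inequality, $\tau_R(\gamma')$ and $\tau_R(\gamma)$ both belong to $J_\delta=[\tau_{R-\delta}(\gamma),\tau_{R+\delta}(\gamma)]$. The uniform distance between $T_R\gamma'$ and $T_R\gamma$ is therefore at most $\delta+\diam\gamma(J_\delta)$. So $T_R$ is continuous at $\gamma$ whenever the nondecreasing function $r\mapsto\tau_r(\gamma)$ is continuous at $R$. This holds for $\PP$-almost every $\gamma$ unless $R$ is one of the countably many jumps of the nondecreasing function $r\mapsto\int\tau_r\,d\PP$.
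\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMain}]
Given a bounded continuous function on $C([0,1],\mcM)$, let $\Phi$ agree with it on the paths of $\Omega_0$ that avoid $\partial$, and vanish on the others. Then $\Phi$ is continuous at every path that avoids $\partial$. Under stochastic completeness these paths have full $\PP$-measure, so Theorem \ref{ThmMain} applies to $\Phi$.
\end{proof}

\appendix

\section{An exceptional radius in projective space}\label{SectionExample}

We prove Proposition \ref{PropExample} by building a ball whose complement is visited by Brownian motion and by a geodesic, but is too thin to be visited by kinetic Brownian motion.

\subsection{Sets avoided by kinetic Brownian motion}

Write $K^\delta$ for the closed $\delta$-neighbourhood of a set $K$.

\begin{lemma}\label{LemAvoid}
Let $\mcM$ be compact and $\sigma>0$. If $K\subset\mcM\setminus\{x_0\}$ is compact and $\vol(K^\delta)=o(\delta)$ as $\delta\to0$, then almost surely $x^\sigma$ never visits $K$.
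\end{lemma}

\begin{proof}
The flows of $H_1$ and of the $V_i$ preserve the normalized Liouville measure $\mu$ of $O\mcM$, so the process started from $\mu$ is stationary. A unit speed path that visits $K$ before time $T$ spends a time at least $\delta$ in $K^\delta$ before time $T+\delta$. Taking expectations,
\[
\delta\;\PP_\mu\big(x^\sigma\text{ visits }K\text{ before }T\big)\leq(T+\delta)\,\frac{\vol(K^\delta)}{\vol(\mcM)}=o(\delta).
\]
So $K$ is almost surely avoided from $\mu$-almost every starting frame.

By H\"ormander's theorem \cite{Hor}, a diffusion has an absolutely continuous law at positive times if its noise fields, together with their iterated brackets with one another and with the drift, span every tangent space. This is the case here. Indeed the $V_i$ and $[V_i,V_j]$ span the vertical space, $[V_i,H_1]$ is up to sign the horizontal lift of $e_i$, and $[V_i,[V_i,H_1]]=-H_1$. It remains to apply the Markov property at a time $0<s<\dist(x_0,K)$, before which $K$ is out of reach.
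\end{proof}

\subsection{Construction of the metric}

Let $\mcM=\R\mathrm P^3$, with its round metric $g_0=dr^2+\sin^2\!r\,d\theta^2$ in polar coordinates $(r,\theta)\in[0,\pi/2]\times\mathbb S^2$ about $x_0$. The points $(\pi/2,\theta)$ and $(\pi/2,-\theta)$ are identified. Let $A\subset\mathbb S^2$ be a compact set which, in some chart, is the product of the triadic Cantor set and a segment. Let $K\subset\mcM$ be the image of $\{\pi/2\}\times A$. With $\alpha=\log2/\log3$, the set $K$ has Hausdorff dimension $1+\alpha$, and $\vol(K^\delta)=O(\delta^{2-\alpha})=o(\delta)$, for any smooth metric.

Choose a smooth even function $u\geq0$ on $\mathbb S^2$ whose zero set is $A\cup(-A)$. Choose also a smooth $\chi:[0,\pi/2]\to[0,1]$ that equals $0$ near $0$ and $1$ near $\pi/2$. After multiplying $u$ by a small constant, the continuous function
\[
\rho=r-\chi(r)\,u(\theta)
\]
on $\mcM$ satisfies $\partial_r\rho>0$. Its maximum is $\pi/2$, attained exactly on $K$. The function $h=|d\rho|^2_{g_0}$ equals $1$ near $x_0$. Near $r=\pi/2$ it equals $1+|du|^2/\sin^2r$, an expression invariant under $(r,\theta)\mapsto(\pi-r,-\theta)$. So $h$ extends to a smooth positive function on $\mcM$, and $g_1=h\,g_0$ is a smooth metric.

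\begin{lemma}\label{LemDistance}
The $g_1$-distance to $x_0$ is $\rho$.
\end{lemma}

\begin{proof}
For $0<r<\pi/2$ we have $|d\rho|_{g_1}=1$. Across $r=\pi/2$, the function $\rho$ is locally the minimum of $r-u$ and $\pi-r-u$, which both have unit gradient. Hence $\rho$ is $1$-Lipschitz, and $\dist(x_0,\cdot)\geq\rho$. Conversely, follow $-\nabla\rho$ from a point $(r,\theta)$ with $0<r\leq\pi/2$. Since $g_1$ is conformal to $g_0$ and $\partial_r\rho>0$, the coordinate $r$ decreases along this unit speed curve. Meanwhile $\rho$ decreases at unit rate and vanishes only at $x_0$. The curve thus reaches $x_0$ with length $\rho(r,\theta)$.
\end{proof}

\subsection{Failure of convergence for the stopped paths}

We use a classical fact: on a connected Riemannian $d$-manifold, Brownian motion visits with positive probability any compact set of Hausdorff dimension greater than $d-2$. In $\R^d$ this combines theorems of Frostman and Kakutani \cite[Chapters 4 and 8]{MP}. It carries over to manifolds because the polar sets are those of zero capacity \cite[Chapter 4]{FOT}, and the Dirichlet energies of two metrics are locally comparable.

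\begin{proof}[Proof of Proposition \ref{PropExample}]
Take $g=\lambda^2g_1$ and $R=\lambda\pi/2$, so that $B_R=\mcM\setminus K$ by Lemma \ref{LemDistance}, and $\bar B_R=\mcM$. This scaling accelerates Brownian motion by the factor $\lambda^{-2}$. Since $\dim K>1$, we can fix $\lambda$ so small that $R<1$ and that Brownian motion run at speed $2c$ visits $K$ before time $1$ with positive probability. Let $v_0$ be the initial velocity of a minimizing geodesic from $x_0$ to $K$.

By Lemma \ref{LemAvoid}, $\PP_\sigma\circ T_R^{-1}=\PP_\sigma$ for every $\sigma>0$, in both regimes. As $\mcM$ is compact, Theorem \ref{ThmMain} shows that these measures converge weakly to $\PP$ on $C([0,1],\mcM)$. However, $\PP\circ T_R^{-1}\neq\PP$. In the small noise regime, the geodesic reaches $K$ at time $R<1$ and keeps moving. In the large noise regime, the event $\{\gamma_1\in K\}$ has positive probability under $\PP\circ T_R^{-1}$, while it is $\PP$-negligible because $\vol(K)=0$.
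\end{proof}

\end{document}
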